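# The Levi problem in free analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the free noncommutative analogue of Oka's theorem: a matricial domain is the domain of existence of a noncommutative holomorphic function if and only if each of its levels is pseudoconvex. We also prove an embedding theorem for such domains, and a version with bounds independent of the matrix size. It follows that every open nc set has an envelope of holomorphy with only one sheet. Finally, we determine which holomorphic functions of commuting variables have noncommutative extensions.

## 1. Introduction

Agler, McCarthy and Young [AMY] introduced nc-manifolds to play the role in free analysis that complex manifolds play in several complex variables. The classical theory rests on two questions. Which open sets are natural domains of holomorphic functions? When does analytic continuation force one to pass from an open set to a manifold spread over it? We answer both in the free setting.

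### Definitions

Let $\mathbb M^d=\bigsqcup_n M_n^d$, with $\|X\|=\max_j\|X_j\|$, and let $\operatorname{Hom}(X,Y)=\{T:TX_j=Y_jT\text{ for all }j\}$. An *nc set* $U\subseteq\mathbb M^d$ is a set closed under direct sums. It is *open* if each level $U_n=U\cap M_n^d$ is open. By convention, every nc set contains the tuple of size zero.

An *nc function* $f$ maps each $U_n$ to $M_n$ and satisfies $Tf(X)=f(Y)T$ for $T\in\operatorname{Hom}(X,Y)$. Equivalently, it respects direct sums and similarities. For open $U$, let $\mathcal O(U)$ be the Fréchet algebra of nc functions holomorphic on every level. A locally bounded nc function is automatically holomorphic [KVV, Ch. 7], [AM, §4].

A *matricial domain* is an open, similarity-invariant set $\Omega$ such that $X\oplus Y\in\Omega$ if and only if $X,Y\in\Omega$. This setting goes back to Taylor [T] and Voiculescu [V]. Levels may be disconnected or empty. We call $\Omega$ *pseudoconvex* if every $\Omega_n\subseteq\mathbb C^{dn^2}$ is pseudoconvex.

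A function $f\in\mathcal O(\Omega)$ is *nonextendable* if, for every $n$ and $X\in\Omega_n$, its germ at $X$ extends holomorphically to no ball centred at $X$ that is not contained in $\Omega_n$.

### Previous results

Oka's theorem gives many holomorphic functions on each level of a pseudoconvex domain. The difficulty is to make them compatible across all levels. The existing global theory starts from a domain that is convex or is already defined by nc functions.

* Matrix convex sets are cut out by linear pencils (Effros–Winkler [EW]).
* On the polyhedra $B_\delta=\{\|\delta(X)\|<1\}$, where $\delta$ is a matrix of free polynomials, Agler and McCarthy proved Oka–Weil and extension theorems [AM]. Ball, Marx and Vinnikov treated polyhedra defined by a given nc function [BMV].
* Shamovich [Sh] showed that similarity envelopes of polyhedra defined by entire nc functions have holomorphically convex levels. Finite-dimensional representations of function algebras on subvarieties of operator balls are described in [SSSS].
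* Plurisubharmonic nc functions were classified in the rational case in [DHKMV], and in the uniformly real analytic case by Pascoe [P]. Pascoe identifies a theory of pseudoconvex sets as a motivation for this work, and also proves a monodromy theorem for connected free sets.

To my knowledge, the passage from pseudoconvexity to the existence of nc functions has not been established before.

### Results

**Theorem A.** For a matricial domain $\Omega$, the following are equivalent.

1. $\Omega$ is pseudoconvex.
2. Some $f\in\mathcal O(\Omega)$ is nonextendable.
3. For every $n$ there is a finite tuple $\varphi\in\mathcal O(\Omega)^D$ that embeds each $\Omega_k$, $k\le n$, as a closed submanifold of $M_k^D$.
4. Every continuous unital homomorphism $\mathcal O(\Omega)\to M_k$ is evaluation at a point of $\Omega_k$.

A *uniform exhaustion* of $U$ consists of nc sets $U^1\subseteq U^2\subseteq\cdots$ with union $U$, and numbers $0<\varepsilon_j\le1$, such that
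$$X\in U^j,\quad \|H\|<\varepsilon_j\quad\Longrightarrow\quad X+H\in U^{j+1}.$$
Every $B_\delta$ has one, as does the invertibility set of any linear pencil with bounded operator coefficients.

**Theorem B.** Let $\Omega$ be a pseudoconvex matricial domain with a uniform exhaustion. For every $Y\in\Omega_n$ there is an $n\times n$ matrix $F$ over $\mathcal O(\Omega)$ with
$$\sup_{X\in U^j}\|F(X)\|\le\varepsilon_j^{-2}\quad(j\ge1),\qquad \|F(Y)\|\ge\frac1{2\operatorname{dist}(Y,\partial\Omega_n)}.$$
There is a nonextendable $f\in\mathcal O(\Omega)$ bounded on every $U^j$. It is uniformly analytic in the sense of [KVV]. If $\Omega$ is a union of sets $B_\delta$, it is freely holomorphic in the sense of [AM, AMY].

**Theorem C.** Every open nc set $U$ lies in a smallest pseudoconvex matricial domain $\widetilde U$, with the following properties.

1. Restriction $\mathcal O(\widetilde U)\to\mathcal O(U)$ is an isomorphism of Fréchet algebras.
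2. The map $\pi\mapsto(\pi(x_1),\dots,\pi(x_d))$ is a bijection from the continuous unital matrix representations of $\mathcal O(U)$ onto $\widetilde U$.
3. If $U$ has a uniform exhaustion, so does $\widetilde U$.
4. If $U$ has pseudoconvex levels and is closed under unitary similarity and direct summands, then $\widetilde U$ is the set of tuples similar to points of $U$.

Thus simultaneous continuation from an nc set never requires a many-sheeted manifold, in contrast with the classical theory.

**Corollary D.** Let $h$ be holomorphic on an open set $G\subseteq\mathbb C^d$. Then $h$ extends to a holomorphic nc function on some open nc set containing $G$ if and only if it extends holomorphically to some pseudoconvex open subset of $\mathbb C^d$.

Theorem A needs no uniformity hypothesis. I do not know whether its nonextendable function can be chosen uniformly analytic when $\Omega$ is uniformly open but has no uniform exhaustion.

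## 2. Pseudoconvexity and invariant subspaces

A *Hartogs family* in an open set $G\subseteq\mathbb C^e$ is a continuous family of analytic discs $\phi_t:\overline{\mathbb D}\to\mathbb C^e$, $0\le t\le1$, with $\phi_0$ constant and $\phi_t(\mathbb T)\subset G$ for all $t$. The following conditions are classically equivalent [H1]:

* $G$ is pseudoconvex;
* $G$ is Stein;
* $-\log\operatorname{dist}(\cdot,\partial G)$ is plurisubharmonic, for any complex norm;
* every disc of every Hartogs family in $G$ lies in $G$.

Let $M$ be an invariant subspace of a tuple $Z$, with orthogonal projection $P$. Put
$$Z^M(\zeta)=PZP+\zeta PZP^\perp+P^\perp ZP^\perp .$$
This tuple is similar to $Z$ for $\zeta\ne0$, and unitarily so for $|\zeta|=1$. Also $Z^M(0)\cong Z|_M\oplus Z/M$. By openness, a matricial domain $\Omega$ is therefore *closed under extensions*: if $Z|_M$ and $Z/M$ belong to $\Omega$, so does $Z$. In that case we call $M$ *admissible* for $Z$.

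In Lemmas 1 and 2, $\Omega$ is a pseudoconvex matricial domain.

**Lemma 1.** In the space of pairs $(Z,M)$ with $Z\in\Omega_n$ and $M$ invariant for $Z$, the admissible pairs form an open and closed set.

*Proof.* Admissibility means $Z^M(0)\in\Omega_n$, which is an open condition. If it holds, the whole disc $Z^M(\overline{\mathbb D})$ lies in $\Omega_n$. The maximum principle and unitary invariance give
$$\operatorname{dist}(Z^M(0),\partial\Omega_n)\ge\operatorname{dist}(Z,\partial\Omega_n).$$
So the condition is also closed. ∎

**Lemma 2.** If $X,Y\in\Omega$ and $T\in\operatorname{Hom}(X,Y)$, then $\ker T$ and $\operatorname{ran}T$ are admissible.

*Proof.* The graphs of $tT$, $t\ge0$, are invariant for $X\oplus Y$. The graph at $t=0$ is admissible. As $t\to\infty$ they converge to $\ker T\oplus\operatorname{ran}T$, which is admissible by Lemma 1. Now pass to direct summands. ∎

Consequently sums, intersections, and images under intertwiners of admissible subspaces are admissible. Call $X\in\Omega_n$, $n\ge1$, *$\Omega$-simple* if it has no nonzero proper admissible subspace. Such a tuple may be reducible. By Lemma 2, a nonzero intertwiner between $\Omega$-simple tuples is invertible.

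**Lemma 3.** Let $\mathcal A$ be a Fréchet space continuously included in $\mathcal O(\Omega)$. Suppose that on each sequence in any $\Omega_n$ converging to a boundary point, some member of $\mathcal A$ is unbounded. Then $\mathcal A$ contains a nonextendable function.

*Proof.* For each rational point of each $\Omega_n\neq M_n^d$, take the largest ball in $\Omega_n$ centred there. Choose in it a sequence converging to a point of $\partial\Omega_n$. By Banach–Steinhaus and Baire, one $f\in\mathcal A$ is unbounded on all these sequences. An extension of a germ of $f$ to a ball not contained in $\Omega_n$ would make $f$ bounded on one of the chosen balls. ∎

## 3. Proof of Theorem B

We construct a space of formal matrix coefficients, as in Tannaka duality, and obtain functions from the Hahn–Banach theorem.

### The coefficient space

Consider triples $(v,Z,u)$ with $Z\in\Omega$, $v$ a row vector and $u$ a column vector. Call a triple *null* if some admissible $M$ satisfies $u\in M$ and $vM=0$. Add triples by direct sum, and let scalars act on $v$.

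Sums of null triples are null. The diagonal subspace shows that $a\oplus(-a)$ is null. If $a\oplus b$ and $b$ are null, then so is $a$: given witnesses $M\subseteq\mathbb C^k\oplus\mathbb C^l$ and $M'\subseteq\mathbb C^l$, project $M\cap(\mathbb C^k\oplus M')$ to $\mathbb C^k$.

Hence "$a\oplus(-b)$ is null" is an equivalence relation. Its classes $[v,Z,u]$ form an abelian group $\mathcal C$, whose zero class consists exactly of the null triples. Using the graph of $T$, we get
$$[vT,X,u]=[v,Y,Tu]\qquad(T\in\operatorname{Hom}(X,Y)).\tag{1}$$
Taking for $T$ the diagonal, sum and scalar maps shows that $\mathcal C$ is a vector space and that $[v,Z,u]$ is bilinear in $v,u$. By (1), every linear functional $\Lambda$ on $\mathcal C$ defines an nc function through
$$vf(Z)u=\Lambda[v,Z,u].$$

If $V$ has $n$ rows and $W$ has $n$ columns, write $[V,Z,W]\in M_n(\mathcal C)$ for the matrix with entries $[e_a^*V,Z,We_b]$. For $c\in M_n(\mathcal C)$ define
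$$p_n(c)=\inf\Big\|\sum_j\varepsilon_j^{-2}V_jV_j^*\Big\|^{1/2}\Big\|\sum_j\varepsilon_j^{-2}W_j^*W_j\Big\|^{1/2},$$
where the infimum is over all finite representations
$$c=\sum_{j=1}^J[V_j,Z^j,W_j],\qquad Z^j\in U^j.$$
Such representations exist. Since each $U^j$ is closed under direct sums,
$$p(\alpha c\beta)\le\|\alpha\|\,p(c)\,\|\beta\|,\qquad p(c\oplus c')\le\max(p(c),p(c'))$$
for scalar matrices $\alpha,\beta$. These are Ruan's axioms. They imply that the $p_n$ are seminorms, making $\mathcal C/\{p_1=0\}$ an abstract operator space.

By [ER, §2.3], each element of $M_n(\mathcal C)$ is normed by a complete contraction $\mathcal C\to M_n$. Applying this to $[I,Y,I]$, we obtain a matrix $F$ of nc functions with
$$\|F(Y)\|=p_n([I,Y,I]),\qquad \|F(X)\|\le p([I,X,I])\le\varepsilon_j^{-2}\quad(X\in U^j).$$
It is locally bounded, hence holomorphic.

### The lower bound

Let $\mu>p_n([I,Y,I])$ and $\|H\|\le1/(2\mu)$. It suffices to prove that $Y+H\in\Omega$.

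Choose a representation of $[I,Y,I]$ in which both factors in the definition of $p_n$ are less than $\sqrt\mu$. Put $Z=\bigoplus Z^j$. Let $V$ be the row of the $V_j$ and $W$ the column of the $W_j$. Then $[I,Y,I]=[V,Z,W]$ and
$$\|V\|,\|W\|<\sqrt\mu,\qquad\|V_j\|,\|W_j\|<\varepsilon_j\sqrt\mu.$$

We first show that $Z(t)=Z+tWHV$ belongs to $\Omega$ for $0\le t\le1$. Let $C_j$ be its compression to the first $j$ blocks. The difference $C_j-(C_{j-1}\oplus Z^j)$ is supported in the last block row and column, so it has norm less than $\varepsilon_j$. Induction gives $C_j\in U^{j+1}$, and in particular $Z(t)\in\Omega$.

For all $u,v$, the triple $((v,-vV),\,Y\oplus Z,\,(u,Wu))$ is null. So the smallest admissible subspace containing $(u,Wu)$ lies in $\{(y,z):y=Vz\}$. Sum these subspaces over $u$ and project to the second component. We obtain an admissible subspace $M$ for $Z$ with
$$\operatorname{ran}W\subseteq M,\qquad VW=I,\qquad V|_M\in\operatorname{Hom}(Z|_M,Y).$$

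The subspace $M$ is invariant for every $Z(t)$, and $V|_M$ intertwines $Z(t)|_M$ with $Y+tH$. By Lemma 1, $Z(t)|_M\in\Omega$ for all $t$. The kernel of $V|_M$ is admissible at $t=0$ by Lemma 2, hence at $t=1$ by Lemma 1. The corresponding quotient is similar to $Y+H$. Thus $Y+H\in\Omega$.

### The nonextendable function

Apply Lemma 3 to the Banach space of nc functions with $\sup_j\varepsilon_j^2\sup_{U^j}\|f\|<\infty$. Its hypothesis follows from the lower bound and uniform boundedness. The resulting $f$ is uniformly analytic: if $X\in U^j$, it has a common bound on the $\varepsilon_j$-balls about all $X^{\oplus k}$.

Suppose that $\Omega$ is a union of sets $B_\delta$. Then it contains all restrictions and quotients of its points. Fix $X\in\Omega_n$ and choose polynomials $a_1=1,a_2,\dots,a_k$ whose values form a basis of the algebra generated by $X$. Let $L$ be left multiplication by $X$ in this basis. It is similar to a restriction of $X^{\oplus n}$, so $L\in U^i$ for some $i$.

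With $a=(a_1,\dots,a_k)$, the rows $e_j=x_ja-aL_j$ vanish at $X$. Let $\iota$ be inclusion of the first block. For any tuple $Z$, the surjection $a(Z)$ intertwines
$$Z'=(L_j\otimes I+\iota e_j(Z))_j$$
with $Z$. If all $\|e_j(Z)\|<\varepsilon_i$, then $Z'$ is unitarily similar to a point of $U^{i+1}$. Hence $Z\in\Omega$ and $f(Z)=a(Z)f(Z')\iota$. Adding the condition $\|a(Z)\|<\|a(X)\|+1$ gives a set $B_\delta\ni X$ on which $f$ is bounded. So $f$ is freely holomorphic. ∎

## 4. The envelope

We prove Theorem C except for part 2, which is proved in Section 6.

For $f$ holomorphic on a similarity-invariant open nc set, the difference-differential [KVV, Ch. 2] is defined by
$$f\begin{pmatrix}X&H\\0&Y\end{pmatrix}=\begin{pmatrix}f(X)&\Delta f(X,Y)[H]\\0&f(Y)\end{pmatrix}.$$
It is linear in $H$, holomorphic in $(X,Y)$, and satisfies
$$f(X)T-Tf(Y)=\Delta f(X,Y)[XT-TY].\tag{2}$$

We also use a classical fact. *If $\phi$ is a Hartogs family in any open set $G$ and $h$ is holomorphic on $G$, then $h\circ\phi_t|_{\mathbb T}$ extends holomorphically to $\mathbb D$.* This holds for all $h$ at $t=0$. Taylor expansion of $h$ about $\phi_t(\zeta)$, $\zeta\in\mathbb T$, propagates the assertion in steps of fixed length in $t$.

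### Construction

Every $f\in\mathcal O(U)$ extends uniquely and holomorphically to the similarity envelope of $U$ [AM, §§3–4]. So assume that $U$ is similarity invariant. Define
$$U'=\{X: X\oplus Y=\phi_1(0)\text{ for some }Y\text{ and some Hartogs family }\phi\text{ in a level of }U\}.$$
Hartogs families can be conjugated, added by direct sum, and prolonged by a small translation. Hence $U'$ is a matricial domain containing $U$. Reparametrization shows that it contains all discs of all Hartogs families in $U$.

For $f\in\mathcal O(U)$, let $f_\phi$ be the mean of $f\circ\phi_1$ over $\mathbb T$. Given two families $\phi,\psi$, put $X=\phi_1(\zeta)$ and $Y=\psi_1(\zeta)$ in (2). By the classical fact, applied on a product of two levels, every factor extends holomorphically to $\mathbb D$. Evaluating at $0$ gives
$$f_\phi T=Tf_\psi\qquad\big(T\in\operatorname{Hom}(\psi_1(0),\phi_1(0))\big).$$

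It follows that compressing $f_\phi$ to the summand $X$ gives a well-defined nc function on $U'$. It extends $f$ and is locally bounded. The mean value property makes the extension unique.

Let $\widetilde U=U'\cup U''\cup\cdots$. By compactness, a Hartogs family in $\widetilde U$ has all its boundary circles in one member of this sequence. Hence $\widetilde U$ is pseudoconvex. It lies in every pseudoconvex matricial domain containing $U$. Restriction is a continuous bijection, so the open mapping theorem gives part 1.

### Part 3

On the similarity envelope use the sets
$$\{T^{-1}XT:X\in U^j,\ \|T\|,\|T^{-1}\|\le j\},$$
with constants $\varepsilon_j/j^2$. They are unitarily invariant. Given a unitarily invariant uniform exhaustion $(U^j)$, define $(U^j)'$ by requiring $\phi_1(\mathbb T)\subset U^j$ in the definition of $U'$. This is such an exhaustion of $U'$, with the same constants, and $U^j\subseteq(U^j)'$. Iterate and take unions.

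### Part 4

Let $U$ be as in part 4. For $X$ in its similarity envelope put
$$C(X)=\{T^*T:TXT^{-1}\in U\}.$$
This cone is convex. Indeed, let $X^i=T_iXT_i^{-1}\in U$ for $i=1,2$, and let $M_t$ be the graph of $tT_2T_1^{-1}$. The discs $(X^1\oplus X^2)^{M_t}$ form a Hartogs family in $U$. So $(X^1\oplus X^2)|_{M_1}\in U$, which says that $T_1^*T_1+T_2^*T_2\in C(X)$.

Let $\phi$ be a Hartogs family in the similarity envelope. A partition of unity gives a smooth choice $A_t(\zeta)\in C(\phi_t(\zeta))$ on $[0,1]\times\mathbb T$, with $A_0$ constant. Spectral factorization [PS, Thm. 8.1.1] gives $A_t=h_t^*h_t$, where $h_t$ is a continuous family of analytic discs in $GL_n$ and $h_0$ is constant.

Then $h_t\phi_th_t^{-1}$ is a Hartogs family in $U$, so its discs lie in $U$. Hence the similarity envelope is pseudoconvex. It is also closed under summands: given a summand, join it to a reducing subspace as in Lemma 2, using the graphs of multiples of its idempotent, and apply the same Hartogs argument in $U$. Therefore it equals $\widetilde U$. ∎

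## 5. The embedding theorem

Let $\Omega$ be a pseudoconvex matricial domain. We construct its embeddings one level at a time. At each stage we find free equations for the embedding, and these equations prescribe the extension along the non-simple locus of the next level.

### 5.1. Tools

We use Cartan's Theorem B in the following forms. On a Stein manifold, functions extend from closed, possibly nonreduced, subspaces. Global sections of an ideal sheaf generated by finitely many global functions are global combinations of those functions.

"Equivariant" and "invariant" refer to conjugation. Averaging a holomorphic map over the unitary group makes it $GL_N$-equivariant. Averaging preserves congruences modulo invariant coherent ideals, since their spaces of sections are closed.

We also use the following results.

* **Invariant theory** [A]. Irreducible tuples have closed orbits. Tuples with the same traces of words have the same composition factors.
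* **Polynomial identities** [R]. The standard identity of degree $2N$ holds in $M_k$ exactly when $k\le N$. The algebra $M_N$ has a nonvanishing central polynomial without constant term. By Kaplansky's theorem and Gelfand–Mazur, simple modules over a unital complex Banach algebra with a polynomial identity are finite-dimensional and continuous.
* **Stein quotients** [Sn, N1]. A holomorphic $GL_N$-action on a Stein manifold has a finite-dimensional Stein quotient. The quotient map is surjective, and the functions on the quotient are the invariant functions. A finite-dimensional Stein space has a proper holomorphic map to some $\mathbb C^L$.
* **Łojasiewicz inequality** [H2]. For finitely many polynomials $p_\alpha$ with zero set $\mathcal R\neq\emptyset$, there is an integer $\ell$ such that $\operatorname{dist}(\cdot,\mathcal R)^\ell\le C_K\max_\alpha|p_\alpha|$ on every compact set $K$.
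* **Briançon–Skoda theorem** [BS]. For holomorphic germs in $e$ variables, $|h|\le C\max_\alpha|p_\alpha|^{e+1}$ implies $h\in(p_\alpha)^2$.

Let $E$ be the algebra of free series $\sum c_wz^w$ in $D$ variables with
$$\Big\|\sum c_wz^w\Big\|_R=\sum|c_w|R^{|w|}<\infty\qquad\text{for all }R\ge1.$$

Fix $N$. Let $\mathfrak c$ be the ideal spanned by the values, on free polynomials, of the Capelli polynomial
$$\operatorname{Cap}(a;b)=\sum_{\sigma\in S_{N^2}}\operatorname{sgn}(\sigma)\,b_0a_{\sigma(1)}b_1\cdots a_{\sigma(N^2)}b_{N^2}.$$
It vanishes on tuples of size less than $N$ and on reducible tuples of size $N$. At an irreducible tuple of size $N$, its values fill $M_N$ [R].

Let $\mathcal P$ consist of the elements of $\mathfrak c$ that are scalar-valued on $M_N^D$. Substitute elements of $\mathfrak c$ into a central polynomial and apply the Hilbert basis theorem. This shows that finitely many members of $\mathcal P$ have as their common zeros in $M_N^D$ exactly the reducible tuples.

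The next lemma is an analytic form of Razmyslov's trace absorption.

**Lemma 4.** If $p\in\mathfrak c$ and $G:M_N^D\to M_N$ is entire and equivariant, then $pG$ is the restriction of an element of $E$ that vanishes on all tuples of size less than $N$.

*Proof.* Polarizing the Taylor series gives
$$G(Z)=\sum_{w=j_1\dots j_k}G_w(Z_{j_1},\dots,Z_{j_k}),$$
with $G_w$ multilinear and equivariant, and $\|G_w\|=O(\epsilon^k)$ for every $\epsilon>0$.

The form $\operatorname{tr}(A_0G_w(A_1,\dots,A_k))$ is represented by an operator $T_w$ on $(\mathbb C^N)^{\otimes(k+1)}$ that commutes with $GL_N$ and has norm at most $C_N^{k+1}\|G_w\|$. Schur–Weyl duality writes $T_w=\sum_\sigma a_\sigma\sigma$. Fourier inversion on $S_{k+1}$ allows
$$\sum_\sigma|a_\sigma|\le\sum_\lambda d_\lambda^2\,\|T_w\|\le N^{2k+2}\|T_w\|,$$
where the $d_\lambda$ are the dimensions of the irreducible representations that occur. So $G$ is a series of monomials $z^{w_0}\operatorname{tr}(z^{w_1})\cdots\operatorname{tr}(z^{w_l})$, with $w_1,\dots,w_l$ nonempty, whose coefficients are absolutely summable against $R^{\deg}$ for every $R$.

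We may assume that $p$ is a Capelli value on words. Since $\operatorname{Cap}$ is alternating in $N^2$ arguments, on $M_N$ we have
$$\operatorname{tr}(u)\operatorname{Cap}(a;b)=\frac1N\sum_i\operatorname{Cap}(a_1,\dots,ua_i,\dots,a_{N^2};b).$$
By iteration, $p$ times a trace monomial of degree $k$ agrees on $M_N^D$ with an element of $\mathfrak c$ of norm at most $C_{p,R}(NR)^k$. The resulting series converges in $E$. ∎

### 5.2. The inductive statement

Write the variables as $z=(x,y)$, with $y=(y_1,\dots,y_m)$ and $D=d+m$. Let $E^{\mathrm e}$ be the algebra of series $\sum c_{w,w'}z^w\otimes z^{w'}$, with the analogous norms and the product $(a\otimes b)(a'\otimes b')=aa'\otimes b'b$.

This algebra acts on $E$ by $(a\otimes b)\cdot s=asb$. At a pair of tuples $(Z,Z')$, it acts on rectangular matrices by $T\mapsto a(Z)Tb(Z')$. Define continuous maps $\partial_i:E\to E^{\mathrm e}$ by
$$\partial_iz^w=\sum_{z^w=a\,y_i\,b}a\otimes b,$$
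and put $\partial s=(\partial_1s,\dots,\partial_ms)$. Then $\partial s(Z,Z')[H]=\sum_i\partial_is(Z,Z')[H_i]$ is the upper right corner of
$$s\begin{pmatrix}Z&(0,H)\\0&Z'\end{pmatrix}.$$
If $Z=(X,B)$ and $Z'=(X,B')$, then
$$s(Z)-s(Z')=\partial s(Z,Z')[B-B'].\tag{3}$$

An *$n$-model* is a family of equivariant holomorphic maps $b:\Omega_k\to M_k^m$, $1\le k\le n$, that respects direct sums of total size at most $n$ and satisfies (a)–(c) below. Put
$$\varphi(X)=(X,b(X)),\qquad\Gamma=\bigcup_{1\le k\le n}\varphi(\Omega_k),\qquad\mathcal I=\{s\in E:s|_\Gamma=0\}.$$

* **(a)** Each $\varphi(\Omega_k)$ is closed, and $\varphi(X)$ is irreducible when $X$ is $\Omega$-simple.
* **(b)** Every irreducible common zero of $\mathcal I$ lies in $\Gamma$.
* **(c)** If $Z,Z'\in\Gamma$ are irreducible and $\partial s(Z,Z')[H]=0$ for all $s\in\mathcal I$, then $H=0$.

By (b), composition factors of points of $\Gamma$ lie in $\Gamma$. Also, if $\varphi(X)$ is irreducible then $X$ is $\Omega$-simple. Otherwise the closed orbit of $\varphi(X)$ would contain a nontrivial direct sum.

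There is a trivial $0$-model, with $m=0$.

**Proposition 5.** Every $n$-model $b$ extends to an $(n+1)$-model which, on levels at most $n$, is $(b,0)$.

The proof takes five steps. Put $N=n+1$.

### Step 1. A square system of equations

*There is $r\in\mathcal I^m$ such that $\partial r(Z,Z')$ is the identity for all $Z,Z'\in\Gamma$.*

Let $\mathfrak N\subseteq E^{\mathrm e}$ be the closed ideal of elements vanishing at all pairs in $\Gamma$. Let $\mathcal B_R$ be the Banach algebra obtained by separating and completing $E^{\mathrm e}/\mathfrak N$ in the quotient seminorm of $\|\cdot\|_R$. It satisfies the standard identity of degree $2n^2$. The Leibniz rule gives
$$\partial(\alpha\cdot s)\equiv\alpha\,\partial s\pmod{\mathfrak N}\qquad(\alpha\in E^{\mathrm e},\ s\in\mathcal I).\tag{4}$$

We claim that the rows $\partial s$, $s\in\mathcal I$, generate the left module $\mathcal B_R^m$. Otherwise they are killed by a nonzero homomorphism from $\mathcal B_R^m$ to a simple module. That module is finite-dimensional and continuous, so it is the rectangular matrix module of a pair of irreducible tuples $(Z,Z')$. Since $\mathcal I\otimes1$ and $1\otimes\mathcal I$ lie in $\mathfrak N$, condition (b) gives $Z,Z'\in\Gamma$. The images of the basis vectors now contradict (c).

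Give matrices the maximum row-sum norm. By density and (4), there are $s_R\in\mathcal I^m$ and $P_R\in M_m(E^{\mathrm e})$ with
$$\partial s_R\equiv1-P_R\pmod{\mathfrak N},\qquad\|P_R\|_R<\tfrac12.$$

We finish with a Mittag-Leffler argument in the style of Arens. Choose $R_i\uparrow\infty$ so slowly that $\sum_i2^{-i}\|s_{R_i}\|_{R_i}<\infty$. Then
$$r=\sum_{i\ge1}P_{R_1}\cdots P_{R_{i-1}}\cdot s_{R_i}$$
converges in $\mathcal I^m$. By (4), its derivative telescopes to $1$ modulo $\mathfrak N$.

### Step 2. Solving along the non-simple locus

Let $\mathcal Z$ be the set of zeros of $r$ all of whose composition factors lie in $\Gamma$. For $Z,Z'\in\mathcal Z$, the operator $\partial r(Z,Z')$ is block triangular with identity diagonal blocks, hence invertible. By (3), a point of $\mathcal Z$ is determined by its $x$-part.

That $x$-part lies in $\Omega$, since $\Omega$ is closed under extensions. So $\mathcal Z$ coincides with $\Gamma$ on levels at most $n$. Its level $\mathcal Z_N$ consists of the zeros of $r$ that are unitarily similar to a block upper triangular tuple with two diagonal blocks in $\Gamma$. By (a) and compactness of the unitary group, $\mathcal Z_N$ is closed.

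Let $S\subseteq\Omega_N$ be the set of points that are not $\Omega$-simple. By Lemma 1 and compactness of Grassmannians, $S$ is closed in $\Omega_N$. Write $X\in S$, after a unitary conjugation, with diagonal blocks $X',X''\in\Omega$ and corner $C$. Then
$$r\begin{pmatrix}\varphi(X')&(C,H)\\0&\varphi(X'')\end{pmatrix}=\begin{pmatrix}0&H+\kappa(X',X'',C)\\0&0\end{pmatrix},$$
where $\kappa$ is continuous. Hence $X$ has a unique lift to $\mathcal Z_N$.

The lift is continuous. Along any convergent sequence in $S$, we can pass to a subsequence on which the admissible subspaces converge. Their limit is admissible by Lemma 1, so the displayed formula applies in the limit.

The implicit function theorem gives a unique holomorphic germ solving $r(X,\beta(X))=0$ through each lifted point. By continuity and local uniqueness, these germs form a section of the sheaf of holomorphic maps over the closed set $S$. They therefore come from a holomorphic map $\beta$ on a neighbourhood of $S$. Its germ along $S$ is equivariant, again by uniqueness.

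Put $\psi(X)=(X,\beta(X))$, and let $\mathcal R\subseteq M_N^D$ be the reducible locus. We claim that near each point of $S$,
$$\psi(X)\in\mathcal R\iff X\in S,\qquad \|s(\psi(X))^2\|\le C_s\operatorname{dist}(\psi(X),\mathcal R)\quad(s\in\mathcal I).\tag{5}$$

Fix $Z_0\in\mathcal Z_N$. The diagonal blocks of all its nontrivial unitary block triangularizations form a compact set $K\subset\Gamma$. By (3), we have $\|B-b(X)\|\le C\|r(X,B)\|$ near $K$. So near $K$, the zeros of $r$ lie in $\Gamma$, and $\|s\|\le C_s\|r\|$.

Every $Z\in\mathcal R$ close to $Z_0$ has a unitary block triangularization with both diagonal blocks close to $K$. Hence $r(Z)=0$ implies $Z\in\mathcal Z_N$, which proves the first assertion of (5). Squaring the triangular matrix $s(Z)$ also gives $\|s(Z)^2\|\le C_s\|r(Z)\|$. Apply this at a point of $\mathcal R$ nearest to $\psi(X)$. Since $r(\psi(X))=0$ and both $r$ and $s^2$ are locally Lipschitz, the second assertion follows.

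### Step 3. Extending $b$

Choose finitely many $p_\alpha\in\mathcal P$ with zero set $\mathcal R$. Let $\mathcal J$ be the ideal sheaf on $\Omega_N$ generated by the $p_\alpha\circ\psi$ near $S$, and equal to the unit ideal off $S$. By (5) it is well defined and coherent. It is also invariant.

By Theorem B and averaging, there is an equivariant holomorphic map $g:\Omega_N\to M_N^m$ with $g\equiv\beta\pmod{\mathcal J^2}$. Put $\gamma(X)=(X,g(X))$. Then:

* $g(X\oplus Y)=b(X)\oplus b(Y)$ for nontrivial direct sums, and $\gamma(S)=\mathcal Z_N$.
* The $p_\alpha\circ\gamma$ generate $\mathcal J$ along $S$, by Nakayama's lemma.
* The entries of $r\circ\gamma$ lie in $\mathcal J^2$.
* There is an integer $\nu$ such that the entries of $(s\circ\gamma)^\nu$ lie in $\mathcal J^2$ for all $s\in\mathcal I$.

For the last assertion take $\nu=2\ell(dN^2+1)$, where $\ell$ is a Łojasiewicz exponent for the $p_\alpha$. By (5) and Briançon–Skoda, the entries of $(s\circ\psi)^\nu$ lie in $\mathcal J^2$ along $S$. Now use $\gamma\equiv\psi\pmod{\mathcal J^2}$.

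### Step 4. Additional coordinates

Let $\mathcal E$ be the Fréchet space of equivariant holomorphic maps $\Omega_N\to M_N$ with entries in $\mathcal J^2$.

Let $X\in\Omega_N\setminus S$. Its stabilizer consists of scalars, and its orbit is closed in $\Omega_N$. Indeed, a limit $Y\in\Omega_N$ of conjugates of $X$ receives a nonzero intertwiner from $X$, which is injective by Lemma 2. The orbit is therefore a closed submanifold disjoint from $S$. Theorem B and averaging show that evaluation at $X$ maps $\mathcal E$ onto $M_N$.

Given finitely many members of $\mathcal E$, the points where their values fail to span $M_N$ form an analytic subset of $\Omega_N\setminus S$. Choose a point on each irreducible component. By Baire's theorem, there are $N^2$ further members whose values span at all the chosen points. Adding them lowers the dimension of the exceptional set. After finitely many repetitions, we have a finite tuple $t$ in $\mathcal E$ whose values span $M_N$ everywhere off $S$.

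Let $Q$ be the Stein quotient of $\Omega_N$. Let $q:\Omega_N\to\mathbb C^L$ be invariant and induce a proper holomorphic map on $Q$. The graph map $\gamma$ embeds the complex subspace defined by $\mathcal J^2$ into $M_N^D$, with closed support $\mathcal Z_N$. Hence there is an entire invariant map $h$ with $h\circ\gamma\equiv q\pmod{\mathcal J^2}$. Append the maps $(q_i-h_i\circ\gamma)I_N$ to $t$.

Define $\varphi'=(x,g,t)$ on $\Omega_N$, and $\varphi'=(x,b,0)$ on lower levels. This family respects direct sums and sends $\Omega$-simple tuples to irreducible tuples.

To complete (a), suppose that $X_i\in\Omega_N$ and $\varphi'(X_i)\to Z$. Then $q(X_i)$ converges. Along a subsequence, the images of the $X_i$ in $Q$ converge to the image of some $X\in\Omega_N$. Passing to a point in its orbit closure, we may take $X$ to be a direct sum of $\Omega$-simple tuples.

Traces of words in $\varphi'$ are functions on $Q$, so they agree at $Z$ and $\varphi'(X)$. These two tuples therefore have the same composition factors. The $x$-part $X_\infty$ of $Z$ is thus an iterated extension of points of $\Omega$, and belongs to $\Omega_N$. Continuity gives $Z=\varphi'(X_\infty)$.

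### Step 5. The new equations

Use primes for the objects attached to $\varphi'$, and write $y'_l$ for the new variables. Enlarge $(p_\alpha)$ to a finite subset of $\mathcal P'$ defining the reducible locus in $M_N^{D'}$. Its pullbacks by $\varphi'$ generate an ideal sheaf containing $\mathcal J$. This follows from Step 3 along $S$, and from irreducibility off $S$.

We claim that
$$\text{every }G\in\mathcal E\text{ equals }\rho\circ\varphi'\text{ for some }\rho\in E'\text{ with }\rho=0,\ \partial\rho=0\text{ at sizes}\le n.\tag{6}$$
Since $\varphi'(\Omega_N)$ is a closed submanifold, Theorem B and averaging give
$$G=\sum_{\alpha,\alpha'}(p_\alpha p_{\alpha'}G_{\alpha\alpha'})\circ\varphi'$$
with each $G_{\alpha\alpha'}$ entire and equivariant. Apply Lemma 4 to $p_{\alpha'}G_{\alpha\alpha'}$. The resulting $\rho$ is a sum of products of two functions vanishing on sizes at most $n$. The Leibniz rule proves (6).

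By Steps 3 and 4, $\mathcal I'$ therefore contains elements
$$r_i-\rho_i,\qquad y'_l-\rho'_l,\qquad s^\nu-\rho_s\quad(s\in\mathcal I),\tag{7}$$
where each correction term is as in (6).

*Verification of (b).* Let $Z$ be an irreducible zero of $\mathcal I'$. Since $\mathcal I'$ contains the polynomial identities of $M_N$, the size of $Z$ is at most $N$.

If its size is at most $n$, then (7) gives $Z=(Z_0,0)$ and $s(Z_0)^\nu=0$ for all $s\in\mathcal I$. Thus $\mathcal I(Z_0)$ is a nil ideal in a full matrix algebra, hence zero. The old condition (b) gives $Z\in\Gamma'$.

Suppose its size is $N$ and $Z\notin\Gamma'$. Its closed orbit is disjoint from $\varphi'(\Omega_N)$. So some entire invariant function $h$ vanishes on $\varphi'(\Omega_N)$ and equals $1$ at $Z$. Choose $\alpha$ with $p_\alpha(Z)\ne0$. Lemma 4, applied to $p_\alpha h$, gives an element of $\mathcal I'$ that does not vanish at $Z$. This is a contradiction.

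*Verification of (c).* Let $Z=\varphi'(X)$ and $Z'=\varphi'(X')$ be irreducible, so that $X,X'$ are $\Omega$-simple. Suppose that $\partial s(Z,Z')[H]=0$ for all $s\in\mathcal I'$. There are three cases.

1. *Both sizes are at most $n$.* The first two kinds of elements in (7) give $H=0$, by Step 1.

2. *The tuples are similar and have size $N$.* We may assume $Z=Z'$. Then $\partial s(Z,Z)[H]$ is the derivative of $s$ in the direction $(0,H)$. By Theorem B and averaging, there is an entire equivariant map $G$ agreeing to first order along $\varphi'(\Omega_N)$ with $(X,B)\mapsto B-(g,t)(X)$. Choose $p_\alpha(Z)\ne0$. Lemma 4 turns the components of $p_\alpha G$ into elements of $\mathcal I'$. Their derivative is $p_\alpha(Z)H$, so $H=0$.

3. *The tuples are not similar, and one has size $N$.* Choose an invariant polynomial $h$ and an index $\alpha$ such that $p_\alpha h$ is nonzero at that tuple, and vanishes at the other if it too has size $N$. Lemma 4 gives $s\in E'$ that is scalar-valued on $\Gamma'$, with different values $\lambda,\lambda'$ at $Z,Z'$. The commutators $[s,z_j]$ lie in $\mathcal I'$, so they vanish at
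$$\widehat Z=\begin{pmatrix}Z&(0,H)\\0&Z'\end{pmatrix}.$$
If $T$ is the corner of $s(\widehat Z)$, this says that $(\lambda-\lambda')(0,H)=ZT-TZ'$. The $x$-components give $T\in\operatorname{Hom}(X',X)=0$. Hence $H=0$.

This proves Proposition 5. ∎

## 6. Completion of the proofs

### Theorem A

**(1)⇒(3).** Apply Proposition 5 repeatedly. Each coordinate, once introduced, is extended to every later level. It is holomorphic and respects direct sums and similarities, so it belongs to $\mathcal O(\Omega)$. The coordinates of the $n$-model give (3).

**(3)⇒(2).** A closed embedding of $\Omega_n$ is unbounded on every sequence tending to a boundary point. Apply Lemma 3.

**(2)⇒(1).** Each component of each level is a domain of holomorphy, hence pseudoconvex.

**(1)⇒(4).** Let $\pi:\mathcal O(\Omega)\to M_k$ be a continuous unital homomorphism. It is bounded by the supremum over a compact set, so it kills all functions vanishing on the first $n$ levels, for some $n$. Take the coordinates $\varphi$ of the $n$-model. For $s\in\mathcal I$,
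$$s(\pi(\varphi))=\pi(s\circ\varphi)=0.$$
By (b), the composition factors of $\pi(\varphi)$ lie in $\Gamma$. Hence $Y=\pi(x)$ lies in $\Omega$.

For $f\in\mathcal O(\Omega)$, write uniquely
$$\Delta f(X,Y)[H]=\sum_{j,a,b}g_{jab}(X)H_je_{ab},$$
where the $e_{ab}$ are the matrix units of $M_k$. For $T\in\operatorname{Hom}(X,X')$ we have $T\Delta f(X,Y)[H]=\Delta f(X',Y)[TH]$. So $g_{jab}\in\mathcal O(\Omega)$. Identity (2) becomes the following identity in $\mathcal O(\Omega)\otimes M_k$:
$$f\otimes1-1\otimes f(Y)=\sum_{j,a,b}\big(g_{jab}x_j\otimes e_{ab}-g_{jab}\otimes Y_je_{ab}\big).$$
Applying $g\otimes A\mapsto\pi(g)A$ gives $\pi(f)=f(Y)$.

**(4)⇒(1).** By Theorem C(1), each point of $\widetilde\Omega$ defines a continuous representation of $\mathcal O(\Omega)$. So (4) forces $\Omega=\widetilde\Omega$. ∎

Theorem C(2) follows from Theorem C(1) and Theorem A(4), applied to $\widetilde U$.

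### Corollary D

Necessity follows from Theorem C, by taking the first level of the envelope.

For sufficiency, assume that $G$ is pseudoconvex. We first show that *$G$ is the first level of a pseudoconvex matricial domain.*

Let $Q_k=M_k^d/\!/GL_k$ be the affine variety of semisimple similarity classes. We construct Stein open sets $G_k\subseteq Q_k$, with $G_1=G$, such that
$$\xi\oplus\eta\in G_{a+b}\iff\xi\in G_a\text{ and }\eta\in G_b.$$

Suppose this is done below level $N$. The direct sum map
$$\bigsqcup_{a+b=N,\ a,b\ge1}Q_a\times Q_b\longrightarrow Q_N$$
has finite fibres. It is proper, because bounds on the eigenvalues of words pass to summands. Let $S$ be the set of non-simple classes whose simple summands lie in the sets already constructed. Its preimage is exactly $\bigsqcup G_a\times G_b$.

So $S$ is open in the image of the direct sum map. It is Stein, being a finite surjective image of a Stein space [N2]. By Siu's theorem [Si], a Stein subvariety has a Stein neighbourhood in any ambient complex space. We can thus choose a Stein open set $G_N$ that meets the image exactly in $S$. The preimages of the $G_k$ in $M_k^d$ are Stein, and they form the required matricial domain $\Omega$.

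By Theorem A(3) and Theorem B of Cartan, $h=\eta\circ\varphi$ on $G$, for some $\varphi\in\mathcal O(\Omega)^D$ and some entire function $\eta$ on $\mathbb C^D$. Ordering the monomials of $\eta$ gives an element of $E$. Its composition with $\varphi$ is the desired nc extension. ∎

In particular, suppose $G$ is a domain whose classical envelope of holomorphy has more than one sheet. A function separating two points of that envelope over the same point of $\mathbb C^d$ has no holomorphic nc extension to any open nc set containing $G$.
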